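# Uniform approximation of steep Hamiltonian flows by billiards through arbitrary tangencies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a particle confined to a $d$-dimensional domain by a steep potential whose boundary layer has width $\delta$. The $C^0$-closeness theorem of Rapoport, Rom-Kedar and Turaev compares its motion with the billiard near a trajectory having finitely many collisions, all transversal or non-degenerately tangent. We remove both restrictions and obtain a rate. If the boundary is analytic, or more generally of finite type, the two flows differ at time $t$ by at most $C\delta^{\alpha^{1+|t|}}$, uniformly on the whole energy level. For a $C^2$ boundary we prove a power rate along every trajectory with finitely many reflections, whatever its tangencies. A background potential is allowed. Examples show that the exponent must decay exponentially in time, and that the uniform estimate fails for general $C^\infty$ tables.

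## 1 Introduction

A particle that hits a steep wall head-on leaves it almost at once, and an elastic reflection describes the event well. A particle moving almost parallel to the wall is harder to follow. It may bounce arbitrarily often in unit time, slide along the wall, or leave it near an inflection. Each bounce adds an error, and the errors grow as the angle of incidence shrinks. We ask how well the billiard describes all these motions simultaneously.

Turaev and Rom-Kedar [2] in the plane, and Rapoport, Rom-Kedar and Turaev [1] in any dimension, proved $C^r$-convergence to the billiard near transversal reflections and $C^0$-convergence near non-degenerate tangencies. The error estimates of [1] concern transversal reflections. Degenerate tangencies are explicitly left out there, although they occur at every saddle point of the boundary. Kloc and Rom-Kedar [3] added a background potential.

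A second approach is through compactness. Subsequences of penalized motions converge to solutions of the elastic bounce problem [4, 5, 6], and Percivale [7] proved uniqueness for analytic data. For suitable penalty potentials this yields convergence, but no rate.

For the hard wall itself, Melrose and Sjöstrand [8] continued the flow through tangencies of finite order. At contacts of infinite order the continuation need not be unique [9]. Quantitative estimates on billiard trajectories near tangency are available inside strictly convex domains [10] and outside convex obstacles [11, 12]. We know of no uniform rate for steep potentials when the curvature may vanish or change sign.

Our main result, Theorem 2, gives such a rate. Its proof rests on two facts. First, in unit time a billiard trajectory splits into a bounded number of single flights and of chains of bounces along which the curvature is essentially monotone. Second, the derivative of the flow along a chain is polynomially bounded in terms of the smallest angle of incidence, however many bounces the chain contains.

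Sections 2 and 3 describe the two flows and state the theorems. Section 4 contains the proofs, and Section 5 discusses sharpness and corners.

## 2 Billiards in $d$ dimensions

### 2.1 The billiard flow

Let $D$ be a compact domain in $\mathbb R^d$ or $\mathbb T^d$, $d\ge2$, with $C^2$ boundary, and let $U$ be a $C^2$ function near $D$. Fix an energy $H^*$ that is a regular value of $U$ and of $U|_{\partial D}$. The usual billiard is the case $U=0$, $H^*=\frac12$.

A *free arc* is a solution of $\ddot q=-\nabla U$ that stays in $D$. It may touch $\partial D$ in any way, or run along it. Billiard trajectories consist of free arcs joined by elastic reflections. The phase space is
$$\mathcal P=\{\rho=(q,p):\ q\in D,\ \tfrac12p^2+U(q)=H^*\},$$
with incoming and outgoing vectors identified on $\partial D$. The flow is denoted by $b_t$.

A trajectory is *regular* if it has finitely many collisions in each bounded time interval, all transversal. Almost every trajectory is regular. Indeed, those reaching a tangency form a null set, and Poincaré recurrence for the collision map excludes accumulating collisions almost everywhere (cf. [13, Ch. 6]).

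Let $y(q)$ be the signed distance to $\partial D$, positive inside. It is as smooth as $\partial D$ in a strip $|y|\le2y_0$. Deeper in $D$ we smooth it, keeping $y\geq 2y_0$. Put $n=\nabla y$ and $\eta=\langle p,n\rangle$. In the strip, $u=p-\eta n$ is the tangential momentum.

Since $p$ jumps at collisions, we compare the compressed momenta, in the spirit of [8]:
$$P=A(q)p,\qquad A(q)=I-(1-y/y_0)_+\,nn^{\top},\qquad \Delta(\rho,\tilde\rho)=|q-\tilde q|+|P-\tilde P|.$$
With the metric $\Delta$, the space $\mathcal P$ is compact. For bounded momenta,
$$|u-\tilde u|\le C\Delta\ \text{ in the strip},\qquad |p-\tilde p|\le C\Delta/y(q)\ \text{ if } y(q)>0. \tag{1}$$
In particular, $\Delta$ is equivalent to the usual distance near inner points.

### 2.2 Tables of finite type

In the strip put
$$H_\parallel=\tfrac12u^2+U,\qquad K=\langle n,\nabla U\rangle-\langle u,(D^2y)u\rangle .$$
Suppose that $\partial D$ and $U$ are $C^\infty$. Use coordinates $(x,y)$, where $x$ is the nearest boundary point, and let $X=(x,p_x)$ be the tangential canonical variables. Then $H_\parallel$ and $K=\partial_yH_\parallel$ are functions of $(X,y)$, and free motion reads
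$$\dot X=G(X,y),\qquad \ddot y=-K(X,y), \tag{2}$$
where $G(\cdot,y)$ is the Hamiltonian field of $H_\parallel(\cdot,y)$. Let $\kappa_0=K(\cdot,0)$, and let $\kappa_{j+1}$ be the derivative of $\kappa_j$ along $G(\cdot,0)$. For $U=0$ these are the normal curvature and its derivatives along boundary geodesics.

**Definition.** The system is of *finite type* if $\partial D$ and $U$ are $C^\infty$ and, for some $k\ge2$,
$$|\kappa_{k+1}|\le C(|\kappa_0|+\dots+|\kappa_k|) \tag{3}$$
in a neighborhood of the compact set $\mathcal G=\{X:H_\parallel(X,0)=H^*\}$.

This holds in two basic cases.

* *No free trajectory of energy $H^*$ has contact of infinite order with $\partial D$.* Then some $\kappa_j$ is non-zero at each point of $\mathcal G$, and (3) follows by compactness.
* *$\partial D$ and $U$ are real analytic.* Analytic germs form a Noetherian ring, so near each point $\kappa_{k+1}=\sum_{j\le k}a_j\kappa_j$ for some $k$. Differentiation gives such a relation for every larger $k$, and compactness applies again. The boundary may contain straight lines.

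## 3 Smooth Hamiltonian approximation

### 3.1 Setup and conditions on the potential

Let $h_t$ be the flow of
$$H=\tfrac12p^2+U(q)+V(q)$$
on the level $H=H^*$. The region of allowed motion $\mathcal H$ is a compact union of components of $\{U+V\le H^*\}$, and $V$ is $C^2$ near it. For $0<\delta\le\delta_0$, where $\delta_0$ is a small constant, we call $V$ a **$\delta$-wall** if the following hold.

**Condition A (thin layer).** $\mathcal H\subset\{y\ge-\delta\}$. Near $\mathcal H$ we have $V=V_0+W$ with $V_0,W\in C^1$, where $W\ge0$ and $W=0$ for $y\ge\delta$. On $\mathcal H$, $|V_0|+|\nabla V_0|\le\delta$.

**Condition B (almost normal repulsion).** $\big|\nabla W+|\nabla W|\,n\big|\le\delta|\nabla W|$ on $\mathcal H$.

**Condition C (steepness).** $W\le\delta(1+|\nabla W|)$ on $\mathcal H$.

A $\delta$-wall is also an $\varepsilon$-wall for every $\varepsilon\in[\delta,\delta_0]$. For a large constant $M_0$, the potential
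$$V=M_0\,(-y/\delta)_+^3 \tag{4}$$
is a $\delta$-wall that vanishes on $D$.

These conditions are weaker than Conditions I–IV of [1]. Those require, for some $r\ge1$ and as $\epsilon\to0$:

* (I) $V\to0$ in $C^{r+1}$ on compact subsets of the interior.
* (II) Near each boundary component, $V=w(Q(q;\epsilon);\epsilon)$ with $w'<0$, where $Q$ converges in $C^{r+1}$ to a defining function of $D$, positive inside.
* (III) $w\to0$ for $Q>0$ and $w\to\mathcal E$ for $Q<0$. Here $\mathcal E>H^*-\min U$.
* (IV) The inverse function of $w$ tends to zero in $C^{r+1}$ on compact subintervals of $(0,\mathcal E)$.

Given a small $\nu>0$, put $W=\chi(Q/\nu)(w(Q)-w(2\nu))$. Here $\chi$ is smooth and non-increasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For small $\epsilon$, I and III give Condition A with $\delta=C\nu$. Since $W$ is a non-increasing function of $Q$, II gives B. By IV, $|\nabla W|\to\infty$ uniformly on $\mathcal H\cap\{V\ge\nu\}$, which gives C. So $V$ is a $\delta(\epsilon)$-wall for some $\delta(\epsilon)\to0$.

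For a fixed $C^2$ defining function $Q$, the same splitting gives $\delta=O(\epsilon|\ln\epsilon|)$ when $V=e^{-Q/\epsilon}$, and $\delta=O(\epsilon^{a/(a+2)})$ when $V=(\epsilon/Q)^a$.

### 3.2 Closeness theorems

In both theorems $V$ is any $\delta$-wall, and $\tilde\rho$ is any point of the level $H=H^*$ over $\mathcal H$.

**Theorem 1 (arbitrary tangencies).** *Let $\partial D$ and $U$ be $C^2$. For every $T$ and $M$ there are $C,\alpha>0$ with the following property. If the billiard trajectory of $\rho$ on $[0,T]$ consists of at most $M$ free arcs, then*
$$\Delta(h_t\tilde\rho,b_t\rho)\le C\big(\delta+\Delta(\tilde\rho,\rho)\big)^{\alpha},\qquad 0\le t\le T .$$

**Theorem 2 (uniform closeness).** *Let the system be of finite type, for instance analytic. Then $b_t$ extends uniquely from regular trajectories to a continuous flow on $\mathcal P$. There are $C>0$ and $\alpha\in(0,1)$, depending only on $D$, $U$ and $H^*$, such that for all $\rho\in\mathcal P$ and all $t\in\mathbb R$,*
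$$\Delta(h_t\tilde\rho,b_t\rho)\le C\big(\delta+\Delta(\tilde\rho,\rho)\big)^{\alpha^{1+|t|}}. \tag{5}$$

Thus, under Conditions I–IV on a table of finite type, the smooth flows converge to the billiard flow on the entire energy level, including whispering gallery and gliding motions. The convergence is uniform for $|t|\le c\ln\ln(1/\delta)$. For the exponential and power-law potentials, its rate on bounded time intervals is a power of $\epsilon$.

## 4 Proof of the closeness theorems

Quantities on the smooth trajectory carry a tilde. On the torus we lift both trajectories to $\mathbb R^d$. We work on a bounded time interval. The constants $C,c>0$ do not depend on $V$, $\delta$ or the trajectories, and $a\asymp b$ means $cb\le a\le Cb$. Put
$$\omega(t)=\delta+\Delta(\tilde\rho,\rho)+\max_{0\le s\le t}|\tilde q(s)-q(s)| .$$
We split the time interval into boundedly many pieces $[a,b]$, and on each we prove
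$$\omega(b)\le C\omega(a)^\gamma \tag{6}$$
with a uniform $\gamma>0$. Speeds are bounded, so we may assume that $\omega(a)$ is small, and we may skip time intervals of length $O(\omega(a)^\gamma)$.

### 4.1 The boundary layer

Let $\mu=|\nabla W(\tilde q)|$. By Conditions A and B,
$$\dot{\tilde p}=-\nabla U+\mu n+g,\qquad |g|\le\delta(1+\mu),\qquad \mu=0\ \text{ if }\tilde y>\delta .$$
Hence $\dot{\tilde\eta}\ge\mu/2-C$, and on any interval $I$,
$$\int_I\mu\,dt\le C\big(|I|+\max_I|\tilde\eta|\big). \tag{7}$$
In particular $\int\mu\le C$ and $\int|g|\le C\delta$.

In the strip, the energy of the normal motion is
$$\tilde e=\tfrac12\tilde\eta^2+W=H^*-\tilde H_\parallel-V_0 .$$
The normal force does not affect the tangential variables, so
$$\dot{\tilde e}=-\tilde K\tilde\eta+O(\delta(1+\mu)),\qquad \dot{\tilde u}=O(1+\delta\mu),\qquad \dot{\tilde X}=G(\tilde X,\tilde y)+O(\delta(1+\mu)). \tag{8}$$
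The last equation is used only for smooth data. By (1), the two trajectories at a common time satisfy
$$|\tilde e-\tfrac12\eta^2|\le C(\Delta+\delta). \tag{9}$$

**Lemma 1.** $\Delta(h_t\tilde\rho,b_t\rho)\le C\omega(t)^{1/2}$.

*Proof.* The matrix $A$ is Lipschitz, and $An=O(\delta)$ where $\mu\ne0$. So on both trajectories $|P(t)-P(t')|\le C(|t-t'|+\delta)$. Put $s=\omega(t)^{1/2}$. If $t\le s$, this proves the claim. Otherwise, integrating over $[t-s,t]$ gives
$$sP(t)=A(q(t))\big(q(t)-q(t-s)\big)+O(s^2),$$
and likewise for $\tilde P$. Subtract the two relations. ∎

**Lemma 2 (one collision).** *There is $C_0$ with the following property. Suppose that at time $s_0$ we have $|\tilde y|\le\delta$ and $\tilde e=\theta^2/2$, with $\theta>0$ and $\theta^2\ge C_0\delta$. Then the smooth trajectory leaves the layer $|y|\le\delta$ at a time $s_1\le s_0+C\delta/\theta$, and*
$$\tilde\eta(s_1)=\theta+O(\delta/\theta),\qquad \tilde u(s_1)=\tilde u(s_0)+O(\delta/\theta).$$

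*Proof.* Consider times $s\le\min(s_1,s_0+c\theta)$. As long as $\tilde e\le\theta^2$, (7) and (8) give
$$\int_{s_0}^s(1+\mu)\le C\theta,\qquad |\tilde e(s)-\theta^2/2|\le C\theta(s-s_0)+C\delta\theta .$$
For small $c$ and large $C_0$ the last bound is at most $\theta^2/4$, so these estimates persist. By Condition C,
$$\frac d{dt}\big[(\tilde y-\delta)\tilde\eta\big]=2\tilde e+O(\delta(1+\mu)).$$
Integration gives $\theta^2(s-s_0)\le C\delta\theta$. For large $C_0$ this forces $s_1-s_0\le C\delta/\theta<c\theta$. At the exit, $W=0$, $\tilde\eta\ge0$ and $\tilde e=\theta^2/2+O(\delta)$. The bound on $\tilde u$ follows from (8). ∎

### 4.2 A free arc

**Lemma 3.** *If the billiard trajectory is a free arc on $[a,b]$, then (6) holds.*

*Proof.* Put $z=\tilde q-q$ and $\varepsilon=\omega(a)^{1/4}$. By Lemma 1, $\Delta\le C\varepsilon^2$ at time $a$.

*Step 1.* We show that either $b-a\le C\varepsilon^{1/2}$, or $|z|+|\dot z|\le C\varepsilon^{1/2}$ at some time in $[a,a+C\varepsilon^{1/2}]$.

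If $y(a)\ge\varepsilon$, use (1). Otherwise $|\tilde y(a)|\le2\varepsilon$. Let $\theta=\eta(a+0)$, and let $C_1$ be large.

* If $|\theta|\le C_1\varepsilon^{1/2}$, then (1) and (9) give the claim at time $a$.
* If $\theta>C_1\varepsilon^{1/2}$, regard $V$ as a $2\varepsilon$-wall and apply (9) and Lemma 2.
* If $\theta<-C_1\varepsilon^{1/2}$, the free motion leaves $D$ within time $\varepsilon^{1/2}$, so $b-a\le\varepsilon^{1/2}$.

*Step 2.* Let $\ell$ be a small constant. Suppose that $|z|+|\dot z|\le\beta$ at time $s$, where $\beta\ge\delta$ is small. Let $s'\le\min(s+\ell,\,b-\beta^{1/2})$. We claim that
$$|z|+|\dot z|\le C\beta^{1/2}\quad\text{on }[s,s']. \tag{10}$$

We have $\ddot z=\mu n(\tilde q)+g+O(|z|)$, so (10) is clear if $\mu\equiv0$. Otherwise both curves lie in a small ball centered on $\partial D$, in which any two values of $n$ have scalar product at least $\frac12$. Put
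$$\Pi(t)=\int_s^t\mu\,n(\tilde q)\,dt',\qquad S(t)=\int_s^t(t-t')\mu(t')\,dt' .$$
Then $\int_s^t\mu\le2|\Pi(t)|$. Since $S$ is non-decreasing, $|z|\le2S+C\beta$ and $z=\int_s^t\Pi+O(\beta+\ell^2S)$. The mean value theorem gives
$$\tilde y\ge y+S/4-C\beta .$$

Consider a time $t$ with $\mu(t)>0$. Then $\tilde y(t)\le\delta$ and $y(t)\ge0$, so $y(t)+S(t)\le C\beta$. Consequently $|z|\le C\beta$ on $[s,t]$, and $\dot z(t)=\Pi(t)+O(\beta)$. The arc remains in $D$ for a further time $\beta^{1/2}$, so Taylor's formula gives $\eta(t)\ge-C\beta^{1/2}$. Hence
$$\langle p(t),n(\tilde q(t))\rangle\ge-C\beta^{1/2}.$$
This holds at all such times, and $p$ is Lipschitz on the arc. Therefore
$$\langle p(t),\Pi(t)\rangle\ge-C\beta^{1/2}|\Pi(t)|-CS(t).$$

On the other hand, $W\ge0$ and energy conservation give $|p+\Pi|^2\le|p|^2+C\beta$ at time $t$. Together these yield
$$|\Pi|^2\le C\beta^{1/2}|\Pi|+C\beta,$$
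so $|\Pi|\le C\beta^{1/2}$. As $\Pi$ is constant while $\mu=0$, this bound holds throughout $[s,s']$, and (10) follows.

Apply (10) repeatedly, at most $(b-a)/\ell+1$ times. Stop when the remaining time is at most the square root of the current $\beta$. This proves (6). ∎

**Proof of Theorem 1.** Apply Lemma 3 to each arc, and then Lemma 1. ∎

### 4.3 Splitting a trajectory into chains

From now on the system is of finite type and the billiard trajectory is regular. Let $t_i$ be its collision times, $\tau_i=t_{i+1}-t_i$, and $\theta_i=\eta(t_i+0)>0$. We call $[t_i,t_{i+1}]$ the $i$-th *flight*.

A *run* is a sequence of consecutive flights of total duration at most $2\ell$, where $\ell$ is a sufficiently small constant. On a run, $y=O(\ell^2)$ and $\eta=O(\ell)$. So the run lies in one coordinate chart, and (3) applies.

Write $\kappa_j(t)=\kappa_j(X(t))$, and let $m_i$ be the maximum of $|\kappa_0|$ on the $i$-th flight. There $|\ddot y|\le m_i+Cy$, and $y$ vanishes at both ends. Hence
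$$0\le y\le\tau_i^2m_i,\qquad K=\kappa_0+O(\tau_i^2m_i). \tag{11}$$
By (2) and (3), the vector $F=(\kappa_0,\dots,\kappa_k)$ satisfies
$$\dot F=\mathsf A(t)F+R(t),\qquad |R|\le Cy. \tag{12}$$
The matrix $\mathsf A$ has ones just above the diagonal, a bounded measurable last row, and zeros elsewhere.

**Lemma 4.** *If $J$ is a union of consecutive flights of a run, then*
$$\max_J|\kappa_j|\le C|J|^{-j}\max_J|\kappa_0|,\qquad j\le k .$$

*Proof.* Let $L=|J|$ and rescale $J$ to $[0,1]$. Put $f_j=L^j\kappa_j$ and $\Lambda=\max_{j\le k}\max|f_j|$. By (11) and (12), $f_j'=f_{j+1}+O(L\Lambda)$ for $j<k$, and $f_k'=O(L\Lambda)$. So $f_j=\pi^{(j)}+O(L\Lambda)$ for a polynomial $\pi$ of degree at most $k$. Equivalence of norms on such polynomials gives $\Lambda\le C\max|f_0|+CL\Lambda$. The last term is absorbed for small $\ell$. ∎

The next lemma uses Pólya's factorization of disconjugate equations [14]. The obstacle is the term $R$ in (12), which does not vanish with $\kappa_0$. We first move it to places where $\kappa_0$ is large.

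**Lemma 5.** *After at most $2^k$ flights are removed, a run splits into at most $2^k$ sequences of consecutive flights, called chains, with the following property. On each chain there are Lipschitz functions $\psi$ and $v$ such that $\frac12\le\psi\le2$, $|\dot\psi|\le C$, and $v$ is non-negative and monotone. On each flight of the chain,*
$$K=\psi v+O(\tau_i^2m_i),\qquad \max v\asymp m_i,\qquad y(t_i+s)\asymp m_i\,s(\tau_i-s). \tag{13}$$
*In particular, $\theta_i\asymp\theta_{i+1}\asymp m_i\tau_i$.*

*Proof.* By (11), $m_i>0$. By Lemma 4 and (12), $|\dot\kappa_0|\le Cm_i/\tau_i$ on the $i$-th flight. So the flight contains an interval $I_i$ of length $c\tau_i$ on which $|\kappa_0|\ge m_i/2$.

Let $\Psi$ be the fundamental matrix of $\mathsf A$ with $\Psi(t_i)=I$. On the flight, define $\hat F$ by $\hat F(t_i)=F(t_i)$ and
$$\frac{d\hat F}{dt}=\mathsf A\hat F+\frac{\mathbf 1_{I_i}(t)}{|I_i|}\,\Psi(t)\int_{t_i}^{t_{i+1}}\Psi^{-1}R\,dt' . \tag{14}$$
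Then $\hat F(t_{i+1})=F(t_{i+1})$, so $\hat F$ is continuous on the run. Also $|\hat F-F|\le C\tau_i^3m_i$. The first component $\hat\kappa$ of $\hat F$ therefore satisfies $|\hat\kappa|\ge m_i/4$ on $I_i$.

The forcing in (14) is $O(\tau_i^2m_i)$ and is supported on $I_i$. So it equals $\hat\kappa$ times a bounded vector. Thus $d\hat F/dt=\mathsf B(t)\hat F$ on the whole run, where $\mathsf B$ is bounded, has ones on the first superdiagonal, and vanishes above it.

The fundamental matrix of $\mathsf B$, normalized at the start of the run, is $I+O(\ell)$. Factor it as $\mathsf L\mathsf R$, with $\mathsf L$ lower triangular and $\mathsf R$ upper triangular with unit diagonal. Both factors are uniformly Lipschitz and close to $I$, and
$$\mathsf L^{-1}\mathsf B\mathsf L=\mathsf L^{-1}\dot{\mathsf L}+\dot{\mathsf R}\mathsf R^{-1}.$$
Compare the strictly upper triangular parts. The components of $(v_0,\dots,v_k)=\mathsf L^{-1}\hat F$ then satisfy
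$$\dot v_j=\frac{\mathsf L_{j+1,j+1}}{\mathsf L_{jj}}\,v_{j+1}\quad(j<k),\qquad \dot v_k=0 .$$
Where $v_{j+1}$ keeps its sign, $v_j$ is monotone. By downward induction, the run splits into at most $2^k$ intervals on which $v_0$ is monotone and keeps its sign. Remove the flights with a division point in their interior. Put $v=v_0$ and $\psi=\mathsf L_{00}$, so that $\hat\kappa=\psi v$.

On a remaining flight, with $\tau=\tau_i$, we have $y(t_i+s)=\int_0^\tau\Gamma(s,s')K(t_i+s')\,ds'$. The Dirichlet Green function $\Gamma$ satisfies
$$\frac{s(\tau-s)}{\tau}\cdot\frac{s'(\tau-s')}{\tau^2}\le\Gamma(s,s')\le\frac{s(\tau-s)}{\tau}.$$
Since $\hat\kappa$ keeps its sign and $|\hat\kappa|\ge m_i/4$ on $I_i$, its contribution has modulus $\asymp m_is(\tau-s)$. The contribution of $K-\hat\kappa$ is $O(\tau^2m_is(\tau-s))$. As $y>0$, we must have $\hat\kappa\ge0$, and (13) follows. ∎

### 4.4 Chains with angles bounded below

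Fix a chain occupying the time interval $[a,b]$. Describe a collision by $Z_i=(X(t_i),\theta_i,t_i)$. Let $\mathcal B:Z_i\mapsto Z_{i+1}$ be the collision map of (2), defined for nearby data without any restriction on the energy.

Let $\lambda>0$ be small. Consider collisions $i_0<i_1$ of the chain such that
$$\theta_i\ge\lambda\qquad\text{for }i_0\le i<i_1. \tag{15}$$
By Lemma 5, $\tau_i,\ m_i,\ \theta_{i+1}\ge c\lambda$ for these $i$. In particular $i_1-i_0\le C/\lambda$.

**Lemma 6.** *There is a constant $N_0$ such that (15) implies $\|D\mathcal B^{\,i_1-i_0}(Z_{i_0})\|\le\lambda^{-N_0}$.*

*Proof.* Put $J_i=[a,t_{i+1}]$ if $v$ is non-decreasing, and $J_i=[t_i,b]$ otherwise. Let $L_i=|J_i|$ and $r_i=\tau_i/L_i$, so that $\tau_i\le r_i\le1$. By (13), $\max_{J_i}|\kappa_0|\le Cm_i$.

Fix a flight, drop the index $i$, and use primes for values at collision $i+1$. Lemma 4 gives $|\kappa_1|\le Cm/L$ and $|\kappa_2|\le Cm/L^2$ on the flight. By (11) and (12), $K$ differs there by $O(mr^2)$ from an affine function of slope $O(m/L)$.

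Let $K_-$ and $K_+$ be the values of $K$ at the two ends. Its mean is $\bar K=(\theta+\theta')/\tau$. With $s=(t-t_i)/\tau$, we also have $\theta-\theta'=\int(1-2s)K\,dt$. Hence
$$|K_\pm-\bar K|+\frac{|\theta'-\theta|}{\tau}\le Cmr,\qquad |K_++K_--2\bar K|\le Cmr^2. \tag{16}$$

Now vary the trajectory. Let $\xi(t)$ and $\zeta(t)$ be the variations of $X$ and $y$ at fixed time, and let $\sigma$ and $\vartheta$ be the variations of $t_i$ and $\theta_i$. The function $\xi$ is continuous at collisions because $\dot X$ is. On the flight,
$$\dot\xi=O(|\xi|+|\zeta|),\qquad \ddot\zeta=-\phi,\qquad \phi=O(|\xi|+|\zeta|).$$
The end values are
$$\zeta(t_i)=-\theta\sigma,\qquad \dot\zeta(t_i)=\vartheta+K_-\sigma,\qquad \zeta(t_{i+1})=\theta'\sigma',\qquad \dot\zeta(t_{i+1})=-\vartheta'+K_+\sigma' .$$
Integrating $\ddot\zeta=-\phi$ gives
$$\vartheta=\frac{\theta'}\tau(\sigma'-\sigma)+(\bar K-K_-)\sigma+\int(1-s)\phi\,dt, \tag{17}$$
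$$\vartheta'=\frac{\theta}\tau(\sigma'-\sigma)+(K_+-\bar K)\sigma'+\int s\phi\,dt. \tag{18}$$

Introduce the norm
$$\mathcal N=\frac{|\vartheta|+|\xi(t_i)|}{\theta}+\frac{|\sigma|}{L}.$$
Since $\theta\asymp m\tau$ and $L\le1$, the initial values give $|\xi|+|\zeta|+|\phi|\le C\theta\mathcal N$ on the flight. Hence $|\xi(t_{i+1})-\xi(t_i)|\le C\tau\theta\mathcal N$. By (16) and (17), $|\sigma'-\sigma|\le C\tau\mathcal N$. Subtracting (17) from (18),
$$\vartheta'-\vartheta=\Big(\frac{\theta-\theta'}\tau+K_+-\bar K\Big)(\sigma'-\sigma)+(K_++K_--2\bar K)\sigma+O(\tau\theta\mathcal N).$$
By (16) this is $O(r\theta\mathcal N)$. Also $\theta/\theta'\le1+Cr$. Restoring the indices,
$$\mathcal N_{i+1}\le(1+Cr_i)\max(1,L_i/L_{i+1})\,\mathcal N_i ,$$
where at the last collision we use $L_{i_1}=L_{i_1-1}$.

The $L_i$ are monotone and lie in $[c\lambda,1]$. With one exception, each $r_i$ is at most the absolute increment of $\ln L_i$ across the corresponding flight. Therefore $\sum r_i\le C\ln(1/\lambda)$ and $\prod\max(1,L_i/L_{i+1})\le C/\lambda$.

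Finally, the variation of $X(t_i)$ is $\xi(t_i)+\sigma_iG$. So $\mathcal N_i$ is equivalent to the Euclidean norm of the variation of $Z_i$, up to a factor $C/\lambda$. ∎

**Lemma 7.** *Put $N=4N_0+20$. If (15) holds and $\omega(t_{i_0})\le\lambda^N$, then $\omega(t_{i_1})\le\lambda^4$.*

*Proof.* Regard $V$ as an $\varepsilon$-wall with $\varepsilon=C\lambda^{N/2}$. For the successive exits of the smooth trajectory from the layer $|y|\le\varepsilon$, let $\tilde Z_i=(\tilde X,\tilde\eta,\tilde t_i)$ be the exit data, and put $d_i=\tilde Z_i-Z_i$. By Lemma 1, (9) and Lemma 2, the first exit exists and $|d_{i_0}|\le C\varepsilon/\lambda$.

Suppose that $|d_i|\le\lambda^4$. Let $(\hat X,\hat y)$ solve (2) with the data $\tilde Z_i$. Until the smooth trajectory returns to the layer, $(\tilde X,\tilde y-\varepsilon)$ solves (2) up to terms $O(\varepsilon)$, with the same data. So the two solutions differ by $O(\varepsilon)$, together with their velocities.

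At time $\tilde t_i+s$, both $\hat y$ and $\tilde y-\varepsilon$ differ by $O(\lambda^4s)$ from the billiard flight $y(t_i+s)$, continued by (2) if $s>\tau_i$. Their derivatives differ from $\dot y(t_i+s)$ by $O(\lambda^4)$. By (13), neither vanishes for $0<s<\tau_i-C\lambda^3$. For $|s-\tau_i|\le C\lambda^3$, their derivatives are at most $-c\lambda$. So each has a simple first zero, and these zeros differ by $O(\varepsilon/\lambda)$. Lemma 2 now gives the next exit, with
$$\tilde Z_{i+1}=\mathcal B(\tilde Z_i)+O(\varepsilon/\lambda).$$

By the same transversality and the implicit function theorem, the second derivatives of $\mathcal B$ are $O(\lambda^{-3})$ in the $\lambda^4$-neighborhood of $Z_i$. Thus
$$d_{i+1}=D\mathcal B(Z_i)\,d_i+O\big(\varepsilon/\lambda+\lambda^{-3}|d_i|^2\big).$$
There are at most $C/\lambda$ steps, and Lemma 6 applies to every subinterval of indices. Hence
$$|d_{i+1}|\le C\lambda^{-N_0-1}\Big(\varepsilon/\lambda+\lambda^{-3}\max_{i_0\le j\le i}|d_j|^2\Big).$$
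If all the previous $|d_j|$ are at most $\lambda^{N_0+6}$, the right-hand side is $O(\lambda^{N_0+8})$. By induction, $|d_i|\le\lambda^{N_0+6}$ for all $i_0\le i\le i_1$.

Comparing the flights, and using the bound on the speed during collisions, we obtain $|\tilde q-q|\le C\lambda^6$ on $[t_{i_0},t_{i_1}]$. ∎

### 4.5 Chains with a small angle

Here we use an energy of the normal motion, as in the uniqueness proof for gliding rays [8] and the velocity lemma of kinetic theory [10]. We regularize it because the curvature may vanish.

**Lemma 8.** *Suppose that $\theta_{i_1}\le\lambda$ and $\omega(t_{i_1})\le\lambda^4$ at a collision of the chain. Then $\omega(b)\le C\lambda^{1/2}$.*

*Proof.* On $[t_{i_1},b]$ put $f=\psi(v+\lambda)$ and
$$E=\lambda^2+\tfrac12\eta^2+\tilde e+f\,(y+\tilde y+\delta),\qquad E^*(t)=\max_{[t_{i_1},t]}E .$$
All four terms are non-negative, and $E$ is continuous through collisions. By Lemma 1 and (9), at time $t_{i_1}$ we have $E\le C\lambda^2$ and $|\tilde y|+|\tilde X-X|\le C\lambda^2$.

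Since $|\eta|,|\tilde\eta|\le\sqrt{2E}$, integration gives $y+|\tilde y|\le C\sqrt{E^*}$. Gronwall's inequality for (2) and (8) then gives $|\tilde X-X|\le C\sqrt{E^*}$. On the $i$-th flight, (13) yields
$$|K-f|\le C(\theta_i+\lambda)\le C\sqrt{E^*}.$$
Hence also $|\tilde K-f|\le C\sqrt{E^*}$. Therefore
$$\begin{aligned}\dot E&=(f-K)\eta+(f-\tilde K)\tilde\eta+\dot f\,(y+\tilde y+\delta)+O(\delta(1+\mu))\\&\le\Big(C+\frac{|\dot v|}{v+\lambda}\Big)E^*+C\delta(1+\mu).\end{aligned}$$

As $v$ is monotone and bounded, $\exp\int|\dot v|/(v+\lambda)\le C/\lambda$. Gronwall's inequality gives $E^*\le C(\lambda^2+\delta)/\lambda\le C\lambda$. So $y$, $|\tilde y|$ and $|\tilde X-X|$ are all $O(\lambda^{1/2})$. ∎

### 4.6 Proof of Theorem 2

First, (6) holds on every chain $[a,b]$. Indeed, take $\lambda=\omega(a)^{1/N}$. Let $t_{i_1}$ be the first collision of the chain with $\theta_{i_1}<\lambda$, or $b$ if there is none. Lemma 7 gives $\omega(t_{i_1})\le\lambda^4$; this is trivial if $t_{i_1}=a$. Lemma 8 then gives $\omega(b)\le C\omega(a)^{1/(2N)}$.

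Now let $\rho$ be regular and consider the time interval $[0,1]$. It contains at most two incomplete flights and at most $1/\ell$ flights longer than $\ell$. The other flights can be grouped into $O(1/\ell)$ runs. By Lemma 5, $[0,1]$ is thus a union of boundedly many free arcs and chains, and (6) holds on each. With Lemma 1 we get $C_1\ge1$ and $\alpha\in(0,1)$ such that
$$\delta+\Delta(h_t\tilde\rho,b_t\rho)\le C_1\big(\delta+\Delta(\tilde\rho,\rho)\big)^\alpha,\qquad 0\le t\le1 .$$
Iterating $j$ times gives the exponent $\alpha^j$, with a constant at most $C_1^{1/(1-\alpha)}$. Together with time reversal, this proves (5) for regular $\rho$.

Let $\rho$ and $\rho'$ both be regular. Compare their trajectories with the smooth trajectory of $\rho'$ in the potential (4), and let $\delta\to0$. We obtain
$$\Delta(b_t\rho',b_t\rho)\le C\Delta(\rho',\rho)^{\alpha^{1+|t|}}. \tag{19}$$
Regular points form a dense invariant set, and $q$ and $P$ are uniformly Lipschitz in $t$. So $b_t$ extends uniquely to a continuous flow on $\mathcal P$, and (5) passes to the limit. ∎

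By Theorem 1, the extended flow agrees with every trajectory made of finitely many free arcs, since both are limits of the same smooth trajectories.

## 5 Discussion

**Sharpness.** Any improvement of (5) would give the same improvement of (19). So it suffices to examine the billiard flow. We take $d=2$ and $U=0$, and iterate the familiar square-root singularity at a tangency.

Suppose that a trajectory has a non-degenerate tangency with an obstacle on its right. Suppose that it then makes an odd number of transversal reflections from flat or dispersing walls, and has another such tangency on its right.

A nearby trajectory that arrives displaced to the right by $s$, with direction error $O(s)$, hits the first obstacle and turns left by an angle $\asymp\sqrt s$. Free flights keep the displacement and the direction error of the same sign, and each reflection reverses both signs. So it reaches the second obstacle displaced to the right by $s'\asymp\sqrt s$, with direction error $O(s')$.

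*The exponent must decay exponentially in time.* From a large disc remove three small equal discs centered at the vertices of an equilateral triangle. Remove a fourth disc that touches one side of the triangular periodic orbit at its midpoint. This table is analytic. The displacements after successive periods satisfy $s_{j+1}\asymp\sqrt{s_j}$, so they reach a fixed size in time $O(\ln\ln(1/s_0))$. Thus the form of (5) is optimal, up to the values of the constants.

*Smoothness alone is not enough.* Choose disjoint intervals on a flat side of a smooth table, accumulating at one point. Above the $j$-th interval draw a convex polygonal path with $j$ edges. Deform the side within this interval so that it stays below the path and touches each edge non-degenerately at its midpoint. Near each inner vertex, let it be the straight mirror that makes the path a billiard trajectory.

If the path is low and flat enough, the deformation has $C^j$-norm below $2^{-j}$. The resulting table is then $C^\infty$. For large $j$, the $j$-th path turns a small displacement $s$ into one of order $s^{2^{1-j}}$ in less than unit time. Hence (5) fails for every $\alpha$.

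**Corners.** The proofs use the boundary and the potential only near the billiard trajectory. So Theorem 1, and (5) for regular trajectories on a bounded time interval, hold on piecewise smooth tables for trajectories at distance at least $r_0$ from the corners. The constants then depend on $r_0$. To see this, stop the smooth trajectory when it is at distance $r_0/2$ from the billiard one. The estimates show that this does not happen when $\omega(0)$ is small.

In this form Theorem 1 contains the $C^0$-closeness theorem of [1], because near the trajectories considered there the number of free arcs is bounded.

**What remains open.** We have not determined the best $\alpha$ in terms of the type $k$, and we do not treat passages through corners. The $C^r$-closeness theorem of [1] is left unchanged. It cannot extend across non-degenerate tangencies, where the billiard flow is not differentiable.
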